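\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prp}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathsf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Hamiltonian structures of the Adler--Postnikov lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all discrete Sawada--Kotera lattices of Adler and Postnikov are bi-Hamiltonian. Until now this was
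known for the lattice of order two. We construct from the Lax operator an explicit family of symplectic operators
and show that their inverses form a Poisson pencil, whose Lenard--Magri chain is the Adler--Postnikov hierarchy. We
also determine all rational Hamiltonian operators which are preserved by these lattices, and show that none of them
is local or has a local inverse.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{AP}, Adler and Postnikov associated a hierarchy of differential-difference equations with the spectral
problem
\begin{equation}\label{eq:spectral}
  P\psi=\lambda Q\psi\;,\qquad P:=uT^{l+m}+T^l\;,\qquad Q:=T^m+u\;.
\end{equation}
Here $T$ is the shift, $u_j:=T^j(u)$, and $l,m$ are coprime positive integers. Exchanging $l$ and $m$ only changes
the gauge of \eqref{eq:spectral}, and $l=m=1$ gives the classical modified Volterra lattice, so we assume
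throughout that $l<m$. For $l=1$ the first equation of the hierarchy is
\begin{equation}\label{eq:AP}
  \dot u=u^2(u_m\cdots u_1-u_{-1}\cdots u_{-m})-u(u_{m-1}\cdots u_1-u_{-1}\cdots u_{1-m})\;.
\end{equation}
Its right hand side is the difference of two lattices of Bogoyavlenskij type. Each of these discretizes the
Korteweg--de Vries equation, whereas \eqref{eq:AP} discretizes the Sawada--Kotera equation.

Adler and Postnikov left open the question whether their lattices are Hamiltonian. The question was taken up by
Wang \cite[Section 5]{W}, who gives it as the motivation for her work on the Bogoyavlenskij lattices, and it is
listed as open, together with the construction of a recursion operator, in \cite[Section 4.5]{KMW}. Carpentier,
Mikhailov and Wang answered it for $(l,m)=(1,2)$, by finding a recursion operator \cite{CMW1} and a rational
Hamiltonian operator \cite{CMW2}. Peroni and Wang \cite{PW} did the same for a discrete Kaup--Kupershmidt equation
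of order two; lattices of that type are not considered here. To our knowledge, no Hamiltonian structure was known
for \eqref{eq:spectral} with $m>2$.

We answer the question for all $l$ and $m$. Define functions $g_j(\lambda)$ by the expansion
\begin{equation}\label{eq:green}
  \Big(u-\frac{\lambda T^m-T^l}{T^{l+m}-\lambda}\Big)^{-1}=\sum_{j\geqslant0}g_j(\lambda)\,T^j\;,
\end{equation}
and put, for $s=\lambda^m+\lambda^{-m}$,
\begin{equation}\label{eq:J}
  J_s:=\frac1u\,\frac{1-T^{l+m}}{(1-T^l)(1-T^m)}\,\frac1u+\sum_{j\geqslant1}g_j(\lambda)\,g_j(\lambda^{-1})\,T^j\;.
\end{equation}
We show that this series is a rational symplectic operator, and that its inverse is an affine function of $s$,
\begin{equation*}
  J_s^{-1}=(R-s)\,\Pi\;.
\end{equation*}
The operator $R$ is a recursion operator, and the operators $r(R)\Pi$, with $r$ a rational function, are Hamiltonian
and pairwise compatible. Every flow of the hierarchy is bi-Hamiltonian (Theorem \ref{thm:main}). The first one reads
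\begin{equation*}
  \dot u=4\,(J_2-J_{-2})^{-1}\,\delta\log u=J_0^{-1}\,\delta h_1\;,
\end{equation*}
where $h_1$ is the first polynomial conserved density. Conversely, every rational Hamiltonian operator for this flow
is of the form $r(R)\Pi$, and neither it nor its inverse is a difference operator (Theorem \ref{thm:unique}). The
non-local term found in \cite{CMW2} can therefore not be avoided, for any $l<m$.

The series in \eqref{eq:J} is a two-form of the kind which Krichever and Phong attach to a Lax operator \cite{KP}.
We prove that it is closed by a lattice version of the computation with the Cartan three-form on conjugacy classes
\cite{AMM}. Compatibility is then obtained by running the Lenard--Magri scheme \cite{M} backwards: the Lax equation
gives the Lenard relations, and these force $J_s^{-1}$ to be a pencil. This replaces a direct verification of the
Jacobi identity by an argument which is uniform in $l$ and $m$.

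Section \ref{sec:AP} recalls the hierarchy and computes the gradients of its conserved densities. Section
\ref{sec:rational} contains two general lemmas on rational operators. We show in Section \ref{sec:J} that $J_s$ is
symplectic, and in Section \ref{sec:Lenard} that the hierarchy is bi-Hamiltonian. The classification is carried out
in Section \ref{sec:unique}. In Section \ref{sec:CMW} we recover the operator of \cite{CMW2} from our formula.

\section{The Adler--Postnikov lattices and their conservation laws}\label{sec:AP}

We use the algebraic setting of \cite[Section 2]{CMW2}. Let $\cF:=\bbC(u_j\mid j\in\bbZ)$, and put $v:=1/u$ and
$N:=l+m$. For $X\in\cF$, we write $\partial_X$ for the derivation of $\cF$ which commutes with $T$ and sends $u$ to
$X$, and $X_*:=\sum_j(\partial X/\partial u_j)T^j$. The class of $h\in\cF$ modulo $(T-1)\cF$ is denoted by $\int h$,
and its variational derivative by $\delta h$, so that $\int\partial_Xh=\int X\,\delta h$. We set $\delta\log u:=v$.
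Since $\int u\neq0$, the pairing $\int ab$ on $\cF$ is non-degenerate.

The \emph{difference operators} form the ring $\cR:=\cF[T,T^{-1}]$, which is left and right Euclidean. Its skew
field of fractions $\cQ$ consists of the \emph{rational operators}. The adjoint is the anti-automorphism given by
$T^\dagger=T^{-1}$ and $a^\dagger=a$ for $a\in\cF$. A non-zero difference operator has a finite-dimensional kernel
in $\cF$.

Each $Z\in\cQ$ has an expansion in $\cF((T))$ and one in $\cF((T^{-1}))$. We denote their coefficients of $T^0$ by
$\res_+Z$ and $\res_-Z$. We write $Z=O_+(T^j)$ when the first expansion has no power below $T^j$, and $Z=O_-(T^j)$
when the second has no power above $T^j$. One has $\int\res_\pm[Z,Z']=0$ and $\res_+Z^\dagger=\res_-Z$.

The following construction of the flows is that of \cite{AP}, up to normalization. Let $L:=Q^{-1}P$ and
$\Delta:=T^m-T^{-m}$. From $P=Q^\dagger T^N$ and $\Delta=Q-Q^\dagger$ we get
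$P\Delta^{-1}P^\dagger=Q\Delta^{-1}Q-Q=Q\Delta^{-1}Q^\dagger$, that is,
\begin{equation}\label{eq:unitary}
  L^\dagger=\Delta L^{-1}\Delta^{-1}\;.
\end{equation}
Fix $k\geqslant1$ and let $M:=L^{km}$, whose expansions only contain powers of $T^m$. Let $\Phi$ be the unique
self-adjoint difference operator with $\Phi-M\Delta^{-1}=O_-(T^{-m})$. Define
\begin{equation*}
  X_k:=P\Phi P^\dagger-Q\Phi Q^\dagger\;,\qquad \cA:=\Phi\Delta\;,\qquad \cB:=Q\Phi-Q^\dagger T^N\Phi T^{-N}\;.
\end{equation*}
By \eqref{eq:unitary}, the expression for $X_k$ vanishes when $\Phi$ is replaced by $M\Delta^{-1}$. So $X_k$ is a
self-adjoint difference operator which is $O_-(1)$, and therefore $X_k\in\cF$. The \emph{$k$-th flow} is
$\dot u=X_k$, and we set $X_0:=0$. For $l=k=1$ one has $\Phi=u_{-m}\cdots u_{-1}$, which gives \eqref{eq:AP}.

Substituting $P=Q^\dagger T^N$ and $\Delta=Q-Q^\dagger$, one finds $Q\cA-\cB Q=X_k$ and $P\cA-\cB P=X_kT^N$. With
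\begin{equation*}
  D:=P-\lambda Q\;,\qquad E:=T^N-\lambda\;,
\end{equation*}
these relations give the Lax equation in the two forms
\begin{equation}\label{eq:Lax}
  X_kE=D\cA-\cB D\;,\qquad \partial_{X_k}L=[L,\cA]\;.
\end{equation}
The condition which defines $\Phi$ and its adjoint give, for some $\alpha\in\cF$,
\begin{equation}\label{eq:A_exp}
  \cA=M+\alpha+O_-(T^{-m})\;,\qquad \cA=-M^{-1}+O_+(1)\;.
\end{equation}
Since $L=u_{-m}T^l+O_-(T^{l-m})$, the coefficient of $T^l$ in $\partial_{X_k}L=[L,\cA-M]$ yields
\begin{equation}\label{eq:alpha}
  vX_k=(T^l-1)T^m(\alpha)\;.
\end{equation}
By \eqref{eq:Lax} and \eqref{eq:alpha}, all flows conserve the densities
\begin{equation*}
  h_0:=\log u\;,\qquad h_j:=\frac1{jm}\res_-L^{jm}\quad(j\geqslant1)\;.
\end{equation*}

\begin{lem}\label{lem:gradient}
For $j\in\bbZ$, let $Z_j:=(T^N-L)L^{j-1}Q^{-1}$. Then
\begin{equation*}
  \res_-Z_j=-\res_+Z_{-j}=
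  \begin{cases}\delta h_{j/m}&\text{if }j\geqslant0\text{ and }m\mid j\;,\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
\end{lem}
\begin{proof}
We have $Z_j=O_\pm(T^{jl})$, and all exponents in both expansions are congruent to $jl$ modulo $m$. This proves the
vanishing statement. For $j=0$ we use $Z_0=(Q^\dagger)^{-1}-Q^{-1}$. For any $X\in\cF$ we have
$\partial_XL=Q^{-1}X(T^N-L)$, hence $\delta\res_\pm L^j=j\res_\pm Z_j$ for all $j$. Finally,
$\int\res_+L^{-j}=\int\res_-L^j$ by \eqref{eq:unitary}.
\end{proof}

\begin{lem}\label{lem:independent}
The gradients $\delta h_0,\delta h_1,\dots$ are linearly independent over $\bbC$, and $X_1$ depends on
$u_{-l(m-l)}$.
\end{lem}
\begin{proof}
In the expansion $L=\sum_{j\geqslant0}(-T^{-m}u)^jT^{-m}P$, a monomial of degree $d$ in the $u_i$ multiplies a power
$T^n$ with $n\leqslant l-m+dm$. Equality holds only for the terms $T^{l-m}$ and $u_{-m}T^l$. Hence the homogeneous
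part of lowest degree of $\res_-L^{km}$ is
\begin{equation*}
  \pi_k:=\res_-(T^{l-m}+u_{-m}T^l)^{km}\;.
\end{equation*}
It has degree $k(m-l)$ and positive coefficients, so $\delta\pi_k\neq0$. The lowest parts of the $\delta h_k$ thus
have distinct degrees, which proves the first claim.

Let $k=1$. The coefficients of the positive powers of $T$ in $M$ only contain monomials of degree greater than
$m-l$, so the same holds for all coefficients of $\Phi$ and $\cA$. The lowest part of $\alpha$ is therefore
$-\pi_1$, and by \eqref{eq:alpha} that of $X_1$ is $u(1-T^l)T^m(\pi_1)$. The smallest index which occurs in
$T^m(\pi_1)$ is $-l(m-l)$, and this index does not occur in $T^N(\pi_1)$.
\end{proof}

\section{Rational Hamiltonian operators}\label{sec:rational}

Every $H\in\cQ$ can be written as $AB^{-1}$ with $A,B\in\cR$. There is a minimal such decomposition, and all others
are obtained from it by multiplying $A$ and $B$ on the right by a common factor. As in \cite{CMW2}, for
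$X,\xi\in\cF$ the formula $X=H\xi$ means that $X=Aa$ and $\xi=Ba$ for some decomposition and some $a\in\cF$. One may
always take the minimal decomposition, so these pairs $(X,\xi)$ form a vector space. For $H\neq0$, the relations
$X=H\xi$ and $\xi=H^{-1}X$ are equivalent.

We express the Jacobi identity through Dorfman's condition for a Dirac structure \cite{D}. Let $A,B\in\cR$. For
$a_1,a_2,a_3\in\cF$, put $Y_i:=Aa_i$, $\xi_i:=Ba_i$ and $\partial_i:=\partial_{Y_i}$. We call the pair $(A,B)$
\emph{closed} if, for all $a_1,a_2,a_3$,
\begin{equation}\label{eq:closed}
  \int(Y_1\xi_2+Y_2\xi_1)=0\;,\qquad \cT:=\int\cyc\big(Y_3\,\partial_1\xi_2+\xi_2\,\partial_3Y_1\big)=0\;.
\end{equation}
In this case $AB^{-1}$ (if $B\neq0$) is called \emph{Hamiltonian}, and $BA^{-1}$ (if $A\neq0$) is called
\emph{symplectic}. The first condition says that these operators are skew-adjoint. When the $\xi_i$ are gradients,
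the second one is the Jacobi identity for the bracket $\int\delta h\,(AB^{-1}\delta h')$. Hamiltonian operators are
\emph{compatible} if all their linear combinations are Hamiltonian.

\begin{lem}\label{lem:basic}\
\begin{enumerate}
\item[(1)] Being Hamiltonian or symplectic does not depend on the decomposition.
\item[(2)] The symplectic operators form a vector space. It contains $v\beta v$ for every skew-adjoint
  $\beta\in\bbC(T)$.
\item[(3)] In a finite-dimensional complex subspace of $\cQ$, the Hamiltonian operators form a Zariski closed set.
\item[(4)] If $H$ is Hamiltonian and $X=H\xi$ with $\xi_*=\xi_*^\dagger$ (for example, with $\xi$ a gradient), then
\begin{equation}\label{eq:invariant}
  \partial_XH=X_*H+HX_*^\dagger\;.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Assume the first condition in \eqref{eq:closed}. It makes the terms of $\cT$ which contain some $\partial_ia_j$
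cancel in pairs. So $\cT=\int a_3\,\tau(a_1,a_2)$, where $\tau$ is a difference operator in each argument.

(1) Replacing $(A,B)$ by $(AC,BC)$ replaces $\tau$ by $C^\dagger\tau(Ca_1,Ca_2)$. Fixing one argument at a time and
using that $\cR$ is a domain, we see that the latter vanishes identically only if $\tau$ does.

(2) Two rational operators have a common right denominator $A$, and \eqref{eq:closed} is linear in $B$. For
$v\beta v$, take $A=uA'$ and $B=vB'$, where $A',B'$ have constant coefficients. After the above cancellation, the
summand of $\cT$ is $-vY_1Y_3\xi_2+vY_1Y_3\xi_2=0$.

(3) Over a common denominator $B$, the coefficients of $A^\dagger B+B^\dagger A$ and of $\tau$ are polynomial
functions on the subspace.

(4) Take $(Y_1,\xi_1)=(X,\xi)$ and subtract $\int\partial_2(X\xi_3+Y_3\xi)=0$ from $\cT$. As
$\int Y_2\,\partial_3\xi=\int Y_3\,\partial_2\xi$ and $A^\dagger=-B^\dagger H$, we obtain
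\begin{align*}
  0&=\int\big(Y_3\,\partial_X\xi_2+\xi_3\,\partial_XY_2+\xi_2\,X_*Y_3-\xi_3\,X_*Y_2\big)\\
   &=\int a_3\,B^\dagger\big(\partial_XH-HX_*^\dagger-X_*H\big)B\,a_2\;.\qedhere
\end{align*}
\end{proof}

Our operators will be given by first order linear systems. Let $\sE$ be a finite-dimensional complex vector space.
Let $\rho$ be an invertible matrix on $\sE$, $b\neq0$ a vector, $o$ a covector and $d$ a scalar, all with entries in
$\bbC(u)$. Put $\phi:=\rho T$. The operator $\phi-1$ has the inverse $-\sum_{j\geqslant0}\phi^j$ over $\cF((T))$, so
it is invertible over $\cQ$, and
\begin{equation*}
  J:=o\,(\phi-1)^{-1}b+d
\end{equation*}
is a rational operator. A \emph{state} of $X\in\cF$ is a vector $W\in\sE\otimes\cF$ with $(\phi-1)W=bX$, and its
\emph{output} is $oW+dX$. Let $G\subset GL(\sE)$ be the group generated by the invertible values of $\rho$.

\begin{lem}\label{lem:state}\
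\begin{enumerate}
\item[(1)] The vectors $\phi^jb$, $j\geqslant0$, span $\sE'\otimes\cF$ for a $G$-stable subspace $\sE'\subset\sE$.
\item[(2)] There is a decomposition $J=BA^{-1}$ for which the pairs $(Aa,Ba)$ are exactly the pairs $(X,\xi)$ such
  that $\xi$ is the output of a state of $X$ lying in $\sE'\otimes\cF$.
\item[(3)] If $\sE$ is a completely reducible $G$-module, then every state of $X$ is the sum of a state of $X$ in
  $\sE'\otimes\cF$ and a $G$-fixed vector of $\sE$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that a vector or subspace $W$ of $\sE\otimes\cF$ with $\phi W=W$ is constant; a subspace is described
here by its reduced echelon form. Otherwise, let $i\leqslant j$ be the smallest and largest indices of the variables
on which $W$ depends. Then $T(W)=\rho^{-1}W$ forces $j+1=0$, while $W=\rho\,T(W)$ forces $i=0$, a contradiction.

This proves (1). For (3), choose a $G$-stable complement of $\sE'$. The component of a state in this complement is
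fixed by $\phi$, hence it is constant and $G$-fixed.

For (2), let $n:=\dim\sE'$. The vectors $b,\phi b,\dots,\phi^{n-1}b$ form a basis of $\sE'\otimes\cF$; write
$\phi^nb=\sum_{j<n}c_j\phi^jb$. The vector $W=\sum_{j<n}w^{(j)}\phi^jb$ is a state of $X$ if and only if, with
$a:=w^{(n-1)}$,
\begin{equation*}
  T(w^{(j-1)})=w^{(j)}-c_jT(a)\quad(0<j<n)\;,\qquad X=c_0T(a)-w^{(0)}\;.
\end{equation*}
So $a$ is arbitrary, $X=Aa$ and $W=\mathbf w\,a$, where $A$ and the entries of $\mathbf w\neq0$ are difference
operators. It follows that $(\phi-1)\mathbf w=bA$. Thus $A\neq0$ and $JA=o\,\mathbf w+dA=:B$.
\end{proof}

\section{The symplectic operators $J_s$}\label{sec:J}

Fix $\lambda\in\bbC^*$, and put $z:=\lambda^m$ and $s:=z+z^{-1}$. We write \eqref{eq:J} as
$J_s=v\beta v+\Omega_s$, where
\begin{equation*}
  \beta:=\frac1{1-T^m}+\frac1{1-T^l}-1\;,\qquad \Omega_s:=\sum_{j\geqslant1}g_j(\lambda)g_j(\lambda^{-1})T^j\;.
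\end{equation*}
Let $K_\lambda:=(\lambda T^m-T^l)E^{-1}$. Then $D=(u-K_\lambda)E$, so the operator in \eqref{eq:green} is $ED^{-1}$.
Notice that $\beta^\dagger=-\beta$ and $K_\lambda^\dagger=K_{1/\lambda}$. The following lemma justifies the notation
$\Omega_s$.

\begin{lem}\label{lem:series}
For $j\geqslant1$, the coefficient of $T^j$ in $\Omega_s$ is a polynomial in $s,v,v_1,\dots,v_j$, divisible by
$v^2v_j^2$. Moreover, $J_s=v^2+O_+(T)$ and
\begin{equation}\label{eq:J_diff}
  J_1-J_0=(-1)^l\prod_{i=0}^mv_{il}\prod_{i=0}^lv_{im}\;T^{lm}+O_+(T^{lm+1})\;.
\end{equation}
\end{lem}
\begin{proof}
We have $\sum_jg_jT^j=\sum_{i\geqslant0}(vK_\lambda)^iv$ and
$K_\lambda=(\lambda^{-1}T^l-T^m)\sum_{i\geqslant0}\lambda^{-i}T^{iN}$. So $g_j(\lambda)$ is divisible by $vv_j$, and
it only involves powers $\lambda^{-a}$ for which $j=al+a'm$ with $a,a'\geqslant0$. Any two such $a$ are congruent
modulo $m$. Hence $g_j(\lambda)g_j(\lambda^{-1})$ is a Laurent polynomial in $z$, invariant under $z\mapsto z^{-1}$.
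For $j<lm$ there is at most one such $a$, so the product does not depend on $s$. Finally,
$g_{lm}(\lambda)=z^{-1}\prod_{i=0}^mv_{il}+(-1)^l\prod_{i=0}^lv_{im}$.
\end{proof}

We now put the spectral problem in matrix form. Let $\gamma\in\bbC[T]$ be the monic greatest common divisor of $E$
and $\lambda T^m-T^l$, and write
\begin{equation*}
  E=\chi\gamma\;,\qquad \lambda T^m-T^l=\kappa\gamma\;,\qquad n:=\deg\chi\;.
\end{equation*}
Then $\chi(0)\neq0=\kappa(0)$ and $\deg\kappa<n$. The roots $p$ of $\gamma$ are simple and satisfy $p^{2m}=1$, so
$\gamma$ divides $\Delta$. Let $\bx$ be the column $(1,T,\dots,T^{n-1})^\top\gamma$ and let $e$ be the last basis
vector of $\bbC^n$. Let $C$ be the companion matrix of $\chi$, so that $(T-C)\bx=eE$, and let $f$ be the row of
coefficients of $\kappa$. With $U:=C+v\,ef$ we have
\begin{equation}\label{eq:matrix}
  f\bx=uE-D\;,\qquad (T-U)\,\bx=e\,vD\;.
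\end{equation}
The identity $f(T-C)^{-1}e=\kappa/\chi$ gives $fC^{-1}e=0$ at $T=0$. Hence $\nu:=C^{-1}ef$ satisfies $\nu^2=0$, the
matrix $U=C(1+v\nu)$ is invertible, $U\nu=ef$, and
\begin{equation*}
  \theta:=U^{-1}\frac{\partial U}{\partial u}=-v^2\nu\;.
\end{equation*}
We consider the linear system on $\sE=\mathfrak{gl}_n$ given by
\begin{equation}\label{eq:system}
  \phi(W):=U^{-1}T(W)U\;,\qquad b:=\theta\;,\qquad o(W):=\tr(\theta W)\;,\qquad d:=0\;.
\end{equation}

\begin{lem}\label{lem:system}
The rational operator defined by \eqref{eq:system} is $\Omega_s$. The $G$-module $\mathfrak{gl}_n$ is completely
reducible, and its fixed vectors are the scalar matrices.
\end{lem}
\begin{proof}
By \eqref{eq:matrix}, $(u-K_\lambda)^{-1}=v+vf(T-U)^{-1}ev$. Its adjoint is $(u-K_{1/\lambda})^{-1}$. Writing
$U_j:=T^j(U)$, the two expansions of $(T-U)^{-1}$ therefore give, for $j\geqslant1$,
\begin{equation*}
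  g_j(\lambda)=-vv_j\,fU^{-1}U_1^{-1}\cdots U_j^{-1}e\;,\qquad g_j(\lambda^{-1})=vv_j\,fU_{j-1}\cdots U_1e\;.
\end{equation*}
The coefficient of $T^j$ in $o(\phi-1)^{-1}b$ is zero for $j=0$. For $j\geqslant1$ it is
\begin{equation*}
  -v^2v_j^2\tr\big(\nu\,U^{-1}\cdots U_{j-1}^{-1}\,\nu\,U_{j-1}\cdots U_1U\big)\;.
\end{equation*}
Since $U\nu=ef$ and $\nu=U_j^{-1}ef$, this equals $g_j(\lambda)g_j(\lambda^{-1})$.

A non-zero subspace of $\bbC^n$ which is stable under all values of $U$ is stable under $C$ and $ef$. It contains an
eigenvector $(1,p,\dots,p^{n-1})^\top$ of $C$, where $\chi(p)=0$. As $f$ takes the value $\kappa(p)\neq0$ on it, the
subspace contains $e$, which is a cyclic vector for $C$. So the values of $U$ generate an irreducible group. The
second statement now follows from Schur's lemma and from Chevalley's theorem that, in characteristic zero, a tensor
product of finite-dimensional completely reducible representations of a group is completely reducible.
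\end{proof}

\begin{prp}\label{prp:symplectic}
For every $s\in\bbC$, the operator $J_s$ is rational and symplectic.
\end{prp}
\begin{proof}
By Lemma \ref{lem:basic}(2) it suffices to treat $\Omega_s$, for which we use the decomposition of Lemma
\ref{lem:state}(2). In \eqref{eq:closed} we then have $\xi_i=\tr(\theta W_i)$, where
\begin{equation*}
  \widetilde W_i:=\phi(W_i)=W_i+\theta_i\;,\qquad \theta_i:=\theta Y_i=U^{-1}\partial_iU\;.
\end{equation*}
All $\theta_i$ and $\partial_j\theta_i$ are multiples of $\nu$, so the product of any two of them is zero. Also,
$\phi$ preserves the form $\int\tr(WW')$. Hence
\begin{equation*}
  \int(Y_1\xi_2+Y_2\xi_1)=\int\tr(\widetilde W_1\widetilde W_2-W_1W_2)=0\;.
\end{equation*}
Since $\theta$ depends on $u$ only, $Y_3\,\partial_1\theta=Y_1\,\partial_3\theta$. It follows that
\begin{equation*}
  \cT=\int\cyc\tr(\theta_3\,\partial_1W_2+W_2\,\partial_3\theta_1)
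     =\int\cyc\tr(\theta_3\,\partial_1W_2+\widetilde W_3\,\partial_1\theta_2)\;.
\end{equation*}
Differentiating $\theta_2=(\phi-1)W_2$ gives $\partial_1\theta_2=(\phi-1)\partial_1W_2+[\widetilde W_2,\theta_1]$.
Moreover, $\int\tr(\widetilde W_3(\phi-1)W)=-\int\tr(\theta_3W)$ for every $W$. So the terms with $\partial_1W_2$
cancel. In terms of the alternating form $\omega(W,W',W''):=\tr(W[W',W''])$, what remains is
\begin{equation*}
  \cT=-\int\cyc\omega(\theta_1,\widetilde W_2,\widetilde W_3)
     =\int\big(\omega(W_1,W_2,W_3)-\omega(\widetilde W_1,\widetilde W_2,\widetilde W_3)\big)\;,
\end{equation*}
where we used that the $\theta_i$ are proportional. The last integrand is $(1-T)\,\omega(W_1,W_2,W_3)$, so $\cT=0$.
\end{proof}

\section{Lax equation, Lenard relations and bi-Hamiltonian structure}\label{sec:Lenard}

We now evaluate $J_s$ on the flows. The result involves the densities
\begin{equation*}
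  h_k(s):=h_k+\sum_{j=1}^k(z^j+z^{-j})\,h_{k-j}\qquad(k\geqslant0)\;,
\end{equation*}
which are polynomials in $s$. Comparing the coefficients of each $h_j$, one finds
\begin{equation}\label{eq:three_term}
  h_{k+1}(s)+h_{k-1}(s)-s\,h_k(s)=h_{k+1}-h_{k-1}\qquad(k\geqslant1)\;.
\end{equation}

\begin{lem}\label{lem:key}
Let $k\geqslant1$. There are $w,w'\in\cF$, independent of $\lambda$, and a state $V$ of $X_k$ for the system
\eqref{eq:system}, such that
\begin{gather}
  (1-T^m)w=(1-T^l)w'=vX_k\;,\label{eq:w}\\
  \tr(\theta V)+v(w+w')-v^2X_k=\delta h_k(s)\;.\label{eq:key}
\end{gather}
\end{lem}
\begin{proof}
Write $X:=X_k$ and put $w':=-T^m(\alpha)$. Since $\cA\in\cF[T^{\pm m}]$, there is $w\in\cF$ with $\cA\equiv w$ modulo
$\cR Q$. Modulo this left ideal, $X=Q\cA-\cB Q\equiv u(w-T^m(w))$. Together with \eqref{eq:alpha}, this gives
\eqref{eq:w}.

Next we construct $V$. As $D=(u\chi-\kappa)\gamma$, the entries of $\bx$ form a basis of $\cR\gamma/\cR D$ over
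$\cF$. Since $\gamma$ divides $\Delta$, we have $\cA\in\cR\gamma$. So there are a matrix $V$ over $\cF$ and a column
$\mathbf a$ over $\cR$ with
\begin{equation}\label{eq:V}
  \bx\,\cA=-V\bx+\mathbf aD\;.
\end{equation}
Multiply the second equation in \eqref{eq:matrix} on the right by $\cA$, and reduce modulo $\cR D$. By \eqref{eq:V},
\eqref{eq:Lax} and \eqref{eq:matrix},
\begin{equation*}
  -(T(V)U-UV)\,\bx\equiv e\,vXE\equiv v^2X\,ef\,\bx\;.
\end{equation*}
Hence $T(V)U-UV=U\theta X$, which says that $V$ is a state of $X$.

To compute its output, let $\Res:=\res_--\res_+$, which vanishes on $\cR$. By \eqref{eq:V} and \eqref{eq:matrix},
\begin{equation*}
  (uE-D)\cA D^{-1}=-fV(T-U)^{-1}ev+f\mathbf a\;.
\end{equation*}
Here $\Res(T-U)^{-1}=U^{-1}$. Also $\Res(D\cA D^{-1})=X\Res(ED^{-1})=0$, by \eqref{eq:Lax} and because both residues
of $ED^{-1}$ equal $v$. Therefore
\begin{equation*}
  \tr(\theta V)=-v^2fVU^{-1}e=\Res(E\cA D^{-1})\;.
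\end{equation*}
Put $Z:=E\cA D^{-1}-\cA Q^{-1}$. As $\Res(\cA Q^{-1})=\Res(wQ^{-1})=-vw$, we have
\begin{equation}\label{eq:output}
  \tr(\theta V)+vw=\Res Z\;.
\end{equation}
Since $D=Q(L-\lambda)$,
\begin{equation*}
  EM^{\pm1}D^{-1}-M^{\pm1}Q^{-1}=(T^N-L)M^{\pm1}(L-\lambda)^{-1}Q^{-1}\;.
\end{equation*}
With the upper sign, this expands in $\cF((T^{-1}))$ as $\sum_{i\geqslant0}\lambda^iZ_{km-i}$. With the lower sign,
it expands in $\cF((T))$ as $-\sum_{i\geqslant1}\lambda^{-i}Z_{i-km}$. We now insert \eqref{eq:A_exp} in $Z$. The
difference $\cA-M$ contributes $vT^N(\alpha)$ to $\res_-Z$. The sum $\cA+M^{-1}$ contributes
$v\res_+(\cA+M^{-1})$ to $\res_+$ of each of the two terms of $Z$, and these contributions cancel. By Lemma
\ref{lem:gradient},
\begin{equation*}
  \res_-Z=vT^N(\alpha)+\sum_{j=0}^kz^j\delta h_{k-j}\;,\qquad \res_+Z=-\sum_{j=1}^kz^{-j}\delta h_{k-j}\;.
\end{equation*}
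Finally $T^N(\alpha)=-T^l(w')=vX-w'$, so \eqref{eq:output} is \eqref{eq:key}.
\end{proof}

\begin{prp}\label{prp:flows}
Let $J:=\sum_i\epsilon_iJ_{s_i}$ be a finite linear combination with complex coefficients. Then, for all
$k\geqslant0$,
\begin{equation*}
  \sum_i\epsilon_i\,\delta h_k(s_i)=JX_k\;.
\end{equation*}
\end{prp}
\begin{proof}
The equations \eqref{eq:w} are first order systems for the vectors $(w,\dots,T^{m-1}w)$ and $(w',\dots,T^{l-1}w')$.
In both, $\rho$ is a cyclic permutation matrix and $b=(-v,0,\dots,0)^\top$. Take the direct sum of these two systems
and of the systems \eqref{eq:system}, one for each $s_i$. With $\epsilon:=\sum_i\epsilon_i$, take as output the sum
of $\epsilon(vw+vw'-v^2X)$ and of the outputs of the latter systems, weighted by the $\epsilon_i$. The resulting
system defines $J$, and its $G$-module $\sE$ is completely reducible, by Lemma \ref{lem:system}.

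A fixed vector of $\sE$ consists of scalar matrices and of two vectors with all entries equal. It is a state of $0$,
and its output is a constant multiple of $\epsilon v$, because $\tr\theta=0$. The equivariant projection onto the
fixed vectors preserves $\sE'$, which contains the values of $b$. So $\sE'$ contains the fixed vector whose matrix
components vanish and for which $w=1/m$ and $w'=1/l$. Its output is $(1/m+1/l)\epsilon v$. By Lemma
\ref{lem:state}(2), the relation $\epsilon v=J0$ holds. This is the case $k=0$.

For $k\geqslant1$, Lemma \ref{lem:key} gives a state of $X_k$ with output $\sum_i\epsilon_i\delta h_k(s_i)$. By Lemma
\ref{lem:state}(2) and (3), the desired relation holds up to a constant multiple of $\epsilon v$ on the left hand
side. This multiple is removed by the case $k=0$.
\end{proof}

Define
\begin{equation*}
  \Pi:=J_0^{-1}-J_1^{-1}\;,\qquad R:=J_0^{-1}\Pi^{-1}=(J_1-J_0)^{-1}J_1\;.
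\end{equation*}
These operators are well defined by Lemma \ref{lem:series}, which also gives
\begin{equation}\label{eq:R_lead}
  R^{-1}=(-1)^l\prod_{i=1}^mv_{il}\prod_{i=1}^lv_{im}\;T^{lm}+O_+(T^{lm+1})\;.
\end{equation}
In particular $R$ is transcendental over $\bbC$, so $r(R)$ makes sense for all $r\in\bbC(x)$.

\begin{teo}\label{thm:main}
Let $l<m$ be coprime positive integers.
\begin{enumerate}
\item[(1)] For all $s\in\bbC$ one has $J_s^{-1}=(R-s)\Pi$.
\item[(2)] The operators $r(R)\Pi$, $r\in\bbC(x)$, are Hamiltonian and pairwise compatible.
\item[(3)] Every flow of the Adler--Postnikov hierarchy is bi-Hamiltonian. Namely, with
  $H:=(R^2-4)\Pi=4(J_2-J_{-2})^{-1}$, one has for all $k\geqslant1$ and $s\in\bbC$
  \begin{equation*}
    X_k=H\,\delta(h_{k-1}+h_{k-3}+\cdots)=J_s^{-1}\,\delta h_k(s)\;,
  \end{equation*}
  where the sum ends with $h_1$ or $h_0$. The flows satisfy the Lenard relations
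  \begin{equation}\label{eq:Lenard}
    X_{k+1}+X_{k-1}-sX_k=J_s^{-1}\,\delta(h_{k+1}-h_{k-1})\;.
  \end{equation}
\item[(4)] $R$ is a recursion operator: $\partial_XR=[X_*,R]$ for $X=X_1,X_2,\dots$ For these $X$, all operators
  $r(R)\Pi$ satisfy \eqref{eq:invariant}.
\end{enumerate}
\end{teo}
\begin{proof}
Proposition \ref{prp:flows} gives $X_k=J_s^{-1}\delta h_k(s)$ for all $k\geqslant0$. Combined with
\eqref{eq:three_term}, this gives \eqref{eq:Lenard}.

Fix $s$ and choose $A\in\cR\setminus\{0\}$ such that $AJ_0^{-1}$, $AJ_1^{-1}$ and $AJ_s^{-1}$ belong to $\cR$. The
left hand side of \eqref{eq:Lenard} is affine in $s$. So the difference operator
\begin{equation*}
  A\big(J_s^{-1}-(1-s)J_0^{-1}-sJ_1^{-1}\big)
\end{equation*}
annihilates all $\delta(h_{k+1}-h_{k-1})$. These are linearly independent by Lemma \ref{lem:independent}, hence the
operator is zero. This is (1).

Fix a polynomial $q\neq0$ and an integer $j>\deg q$. If $p$ has degree $j$ and simple roots $s_i$, then
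$q/p=\sum_i\epsilon_i/(x-s_i)$ for some constants $\epsilon_i$. By (1), the inverse of $(p/q)(R)\Pi$ is
$\sum_i\epsilon_iJ_{s_i}$, which is symplectic by Proposition \ref{prp:symplectic} and Lemma \ref{lem:basic}(2). So
$(p/q)(R)\Pi$ is Hamiltonian. By Lemma \ref{lem:basic}(3), this remains true for all $p$ of degree at most $j$. Thus
all $r(R)\Pi$ are Hamiltonian, and they are compatible because they form a vector space. This proves (2).

For $p=x^2-4$ and $q=1$ we get $H^{-1}=(J_2-J_{-2})/4$. Since $h_k(2)-h_k(-2)=4(h_{k-1}+h_{k-3}+\cdots)$, the rest of
(3) follows from Proposition \ref{prp:flows}.

By Lemma \ref{lem:basic}(4), the operators $J_0^{-1}=R\Pi$ and $J_1^{-1}$ satisfy \eqref{eq:invariant} for $X=X_k$,
and so does their difference $\Pi$. This implies (4).
\end{proof}

\begin{rem}
The densities $h_k$ are in involution for $H$ and for all $J_s^{-1}$. Indeed, by (3) each $\delta h_k$ corresponds
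under these operators to a linear combination of the $X_j$, and $\int X_j\,\delta h_i=0$ for all $i$ and $j$.
\end{rem}

\section{Uniqueness and non-locality}\label{sec:unique}

We show in this section that there are no other rational Hamiltonian structures. The first step is an argument on
leading coefficients, of the kind used in the symmetry approach \cite{Y}. Throughout, $X:=X_1$.

\begin{lem}\label{lem:formal}
The solutions $Z\in\cF((T))$ of $\partial_XZ=[X_*,Z]$ are the series $r(R)$ with $r\in\bbC((x^{-1}))$.
\end{lem}
\begin{proof}
The solutions form a skew field, which contains $R$ and is closed in the $T$-adic topology. By Lemma
\ref{lem:independent}, the lowest term of $X_*$ is $aT^{-j}$ with $j>0$. If $yT^i$ is the lowest term of a solution,
then $a\,T^{-j}(y)=y\,T^i(a)$. For given $i$, this determines $y$ up to a factor fixed by $T^j$, that is, up to a
constant.

The exponents $i$ which occur form a group $i_0\bbZ$, where $i_0>0$ divides $lm$. Let $yT^{i_0}$ be the lowest term
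of a solution. Then $(yT^{i_0})^{lm/i_0}$ is a constant multiple of the lowest term in \eqref{eq:R_lead}. Let $n_i$
be the order of $y$ along $u_i=0$. Comparing orders, we get
\begin{equation*}
  \frac{t^{lm}-1}{t^{i_0}-1}\sum_in_it^i=-\sum_{i=1}^mt^{il}-\sum_{i=1}^lt^{im}\;.
\end{equation*}
At a primitive $m$-th root of unity the right hand side equals $-l$. So $t^{i_0}=1$ there, and $m\mid i_0$. If
$l>1$, a primitive $l$-th root of unity gives $l\mid i_0$ in the same way. Hence $i_0=lm$.

The lowest term of any solution is therefore a constant multiple of that of a power of $R$. Subtracting this
multiple and repeating proves the lemma.
\end{proof}

To decide which of these series are rational, we restrict them to constant sequences. By Lemma \ref{lem:series}, the
expansions of $J_s^{\pm1}$, $\Pi^{\pm1}$ and $R^{\pm1}$ lie in the ring $\bbC[u_j^{\pm1}\mid j\in\bbZ]((T))$. Setting
all $u_j$ equal to $c$ and $T$ equal to $t$ defines a homomorphism $Z\mapsto\bar Z$ from this ring to the commutative
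ring $\bbC[c^{\pm1}]((t))$.

If $Z=\sum_jz_jT^j$ is rational, then $\bar Z\in\bbC(c,t)$. Indeed, $AZ\in\cR$ for some $A=\sum_{i=0}^na_iT^i$ with
$a_0\neq0$. Consider the matrix with entries $T^{-i}(z_{i+j})$, where $i\geqslant0$ and $j$ is sufficiently large.
Each row with $i\geqslant n$ is a linear combination of the $n$ preceding ones, so all minors of size $n+1$ vanish.
The Hankel matrix $(\bar z_{i+j})$ thus has finite rank, which by Kronecker's criterion means that $\bar Z$ is
rational.

\begin{lem}\label{lem:symbol}
$\bar R$ is a Laurent polynomial in $c$ over $\bbC(t)$. It has no power of $c$ below $c^{l-m}$, and its highest term
is $\Lambda c^N$, where
\begin{equation*}
  \Lambda:=\frac{(-1)^l(1-t^N)^N}{t^{lm}(1-t^l)^l(1-t^m)^m}\;.
\end{equation*}
\end{lem}
\begin{proof}
Take a general point $(c,t)\in\bbC^2$ and put $s:=\bar R(c,t)$. By Theorem \ref{thm:main}(1), the rational function
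$\bar J_s=\bar\Pi^{-1}(\bar R-s)^{-1}$ has a pole at this point, hence so does $\bar\Omega_s$. In view of
\eqref{eq:system}, the matrix $U$ has, at $u=c$, two eigenvalues $p$ and $pt$. Both are roots of $c\chi-\kappa$. So
$x:=p^l/\lambda$ and $y:=p^m$ satisfy $z=y^l/x^m$ and
\begin{equation*}
  c(xy-1)=y-x\;,\qquad c(t^Nxy-1)=t^my-t^lx\;.
\end{equation*}
With $\mu_j:=(1-t^j)/(1-t^N)$, two linear combinations of these equations give
\begin{equation*}
  c=t^l\mu_mx-t^m\mu_ly\;,\qquad c=\mu_m/x-\mu_l/y\;.
\end{equation*}
Put $\tau_1:=t^l\mu_mx$ and $\tau_2:=\mu_m/x$. Then $\tau_1-c=t^m\mu_ly$ and $\tau_2-c=\mu_l/y$. It follows that
\begin{gather*}
  \tau_1\tau_2=t^l\mu_m^2\;,\qquad \tau_1+\tau_2=c+\frac{t^l-t^m}{c\,(1-t^N)}\;,\\
  \bar R=z+\frac1z=\frac{(\tau_1-c)^l\tau_2^m+(\tau_2-c)^l\tau_1^m}{t^{lm}\mu_l^l\mu_m^m}\;.
\end{gather*}
The last expression is a symmetric polynomial in $\tau_1,\tau_2$, hence a Laurent polynomial in $c$. As
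$c\to\infty$, one of the $\tau_i$ is $c+O(c^{-1})$ and the other is $O(c^{-1})$, which gives the highest term. As
$c\to0$, one is $O(c^{-1})$ and the other is $O(c)$, so that $\bar R=O(c^{l-m})$.
\end{proof}

\begin{teo}\label{thm:unique}
Let $l<m$ be coprime, and let $H'\neq0$ be a rational operator which satisfies \eqref{eq:invariant} for $X=X_1$. This
holds in particular if $H'$ is Hamiltonian and $X_1=H'\delta h$ for some density $h$. Then $H'=r(R)\Pi$ for a
rational function $r$. Neither $H'$ nor its inverse is a difference operator.
\end{teo}
\begin{proof}
The operator $H'\Pi^{-1}$ solves the equation of Lemma \ref{lem:formal}. So $H'=r(R)\Pi$ with
$r\in\bbC((x^{-1}))$, and $r(\bar R)\in\bbC(c,t)$.

Consider the series in $\bbC[c^{\pm1}]((t))$ in which the powers of $c$ are bounded above. Such a series has a degree
in $c$ and a leading coefficient in $\bbC((t))$. In a product, the degrees add and the leading coefficients multiply.
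In particular, for a rational function they are the usual ones at $c=\infty$. By \eqref{eq:R_lead} and Lemma
\ref{lem:symbol},
\begin{equation*}
  \bar R\in(-1)^lc^Nt^{-lm}\big(1+t\,\bbC[c^{-1}][[t]]\big)\;.
\end{equation*}
Hence, if $q\in\bbC((x^{-1}))$ has degree $j$, then $q(\bar R)$ has degree $jN$ in $c$, and its leading coefficient is
a non-zero constant times $\Lambda^j$.

We show that $r$ is rational. The Jacobian of $\bar R$ and $r(\bar R)$ with respect to $(c,t)$ vanishes, so they
generate a subfield of $\bbC(c,t)$ of transcendence degree one over $\bbC$. By the L\"uroth--Gordan theorem, such a
field has a single generator. The generator has the form $q(\bar R)$ with $q\in\bbC((x^{-1}))$, and after a M\"obius
transformation we may assume that $q$ has positive degree. Then $q(\bar R)$ has a pole of order at least $N$ at
$c=\infty$. Write $\bar R=F(q(\bar R))$ with $F\in\bbC(x)$, and compare degrees as rational maps in $c$ over
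$\bbC(t)$. By Lemma \ref{lem:symbol},
\begin{equation*}
  N\deg F\leqslant N+(m-l)<2N\;.
\end{equation*}
So $\deg F=1$ and $r(\bar R)\in\bbC(\bar R)$, which means that $r\in\bbC(x)$.

Let $j+1$ be the degree of $r$ at infinity. By Lemma \ref{lem:series}, the leading coefficient of $\bar J_0$ in $c$
is $\beta(t)$. Since $H'=r(R)R^{-1}J_0^{-1}$, that of $\bar H'$ is a non-zero constant times $\Lambda^j/\beta(t)$.
This function has order $jN-1$ at a primitive $N$-th root of unity, and order $1-jm$ at a primitive $m$-th root of
unity. As $m\geqslant2$, these two integers are non-zero and have opposite signs, whatever $j$ is. So neither this
function nor its reciprocal is a Laurent polynomial in $t$, which proves the last statement.
\end{proof}

\section{Relation with the Carpentier--Mikhailov--Wang operator}\label{sec:CMW}

We finally compute $H=4(\Omega_2-\Omega_{-2})^{-1}$ for $(l,m)=(1,2)$. For $\lambda=1$ we have
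$K_\lambda=(T+1+T^{-1})^{-1}$. For $\lambda=\pm i$, the substitution $T\mapsto\pm iT$ turns $K_\lambda$ into
$(T-1+T^{-1})^{-1}$, and it leaves the products $g_j(i)g_j(-i)$ unchanged. Hence $u^2\Omega_{\pm2}u^2$ is obtained by
squaring the coefficients of the series $(T+T^{-1}-y)^{-1}\in\cF((T))$, where $y:=v\mp1$.

View this series as an infinite matrix. Its column $\psi$ of index $0$ vanishes at all $j\geqslant0$ and satisfies
$\psi_{j+1}+\psi_{j-1}-y_j\psi_j=\delta_{j,0}$. Therefore
\begin{equation*}
  y_j\psi_j^2=\psi_{j-1}\psi_j+\psi_j\psi_{j+1}\;,\qquad
  \psi_{j-1}^2-\psi_{j+1}^2+y_j(\psi_j\psi_{j+1}-\psi_{j-1}\psi_j)=\delta_{j,0}\;.
\end{equation*}
With $\sigma:=(T-1)(T+1)^{-1}$, these identities say that
\begin{equation*}
  \Omega_{\pm2}^{-1}=u^2\big(T^{-1}-T+y\sigma y\big)u^2\;.
\end{equation*}
The middle factor is the operator of the lattice Virasoro bracket (see \cite{FRS}). Write it as $S\mp S'$, where
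$S:=T^{-1}-T+v\sigma v+\sigma$ and $S':=v\sigma+\sigma v$. Then $H=2u^2(SS'^{-1}S-S')u^2$.

Put $B:=vT-T^{-1}v$ and $A:=T-1+u^2(T^2-T^{-1})$. One checks that
\begin{equation*}
  2S'^{-1}=(T+1)B^{-1}(T+1)^\dagger\;,\qquad u^2(S-vS')(T+1)=-A\;.
\end{equation*}
Using the second identity and its adjoint, we obtain
\begin{equation*}
  H=2u(T^{-1}-T)u^2+2u^2(T^{-1}-T)u-AB^{-1}A^\dagger\;.
\end{equation*}
Now $A=(u^2u_1T+u)B-u(1-T^{-1})(1-uu_1)v$ and $uBu=Tu-uT^{-1}$. Substituting this gives
\begin{align*}
  H={}&u^2u_1u_2^2T^2-T^{-2}u^2u_1u_2^2+T^{-1}uu_1(u+u_1)-uu_1(u+u_1)T\\
  &+u(1-T^{-1})(1-uu_1)(Tu-uT^{-1})^{-1}(1-uu_1)(T-1)u\;,
\end{align*}
which is the Hamiltonian operator found in \cite{CMW2}.

\begin{thebibliography}{99}

\bibitem{AP} V.~E. Adler and V.~V. Postnikov. Differential-difference equations associated with the fractional Lax
operators. \emph{J. Phys. A} 44 (2011), 415203. arXiv:1107.2305.

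\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken. Lie group valued moment maps. \emph{J. Differential Geom.} 48
(1998).

\bibitem{CMW1} S.~Carpentier, A.~V. Mikhailov and J.~P. Wang. Rational recursion operators for integrable
differential-difference equations. \emph{Comm. Math. Phys.} 370 (2019).

\bibitem{CMW2} S.~Carpentier, A.~V. Mikhailov and J.~P. Wang. PreHamiltonian and Hamiltonian operators for
differential-difference equations. \emph{Nonlinearity} 33 (2020). arXiv:1808.02957.

\bibitem{D} I.~Dorfman. \emph{Dirac structures and integrability of nonlinear evolution equations}. Wiley,
Chichester, 1993.

\bibitem{FRS} E.~Frenkel, N.~Reshetikhin and M.~A. Semenov-Tian-Shansky. Drinfeld--Sokolov reduction for difference
operators and deformations of $W$-algebras. I. The case of Virasoro algebra. \emph{Comm. Math. Phys.} 192 (1998).

\bibitem{KMW} F.~Khanizadeh, A.~V. Mikhailov and J.~P. Wang. Darboux transformations and recursion operators for
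differential-difference equations. \emph{Theoret. and Math. Phys.} 177 (2013). arXiv:1305.0588.

\bibitem{KP} I.~M. Krichever and D.~H. Phong. On the integrable geometry of soliton equations and $N=2$
supersymmetric gauge theories. \emph{J. Differential Geom.} 45 (1997).

\bibitem{M} F.~Magri. A simple model of the integrable Hamiltonian equation. \emph{J. Math. Phys.} 19 (1978).

\bibitem{PW} E.~Peroni and J.~P. Wang. Hamiltonian and recursion operators for a discrete analogue of the
Kaup--Kupershmidt equation. arXiv:2306.14869.

\bibitem{W} J.~P. Wang. Recursion operator of the Narita--Itoh--Bogoyavlensky lattice. \emph{Stud. Appl. Math.} 129
(2012). arXiv:1111.6874.

\bibitem{Y} R.~Yamilov. Symmetries as integrability criteria for differential difference equations. \emph{J. Phys. A}
39 (2006).

\end{thebibliography}

\end{document}
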